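\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}

\title{Sharp thresholds for size functions of cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

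\begin{abstract}
Xiang and Zhang proved that, for $n\ge(k-1)(c+2)+3$, a size function of cross-degree at most $c$ is maximized over nonempty cross-intersecting families in $\binom{[n]}{k}$ only by distinguished tuples: one family consists of the sets meeting a fixed set $S$, and the others of the sets containing $S$.

For every $k$, every number of families and every $c\ge1$, we find the exact range of $n$ in which the maximum is always attained by such a tuple. The threshold grows like $(k-1)c/\log c$, rather than linearly in $c$. We also find the optimal restriction on $|S|$. For polynomials with nonnegative coefficients, we show that $n\ge5k/2$ suffices whatever the degree, and that $5/2$ cannot be replaced by $2.39$. Both sufficient conditions extend to families of different uniformities.
\end{abstract}

\section{Introduction}

A tuple $(\cF_1,\dots,\cF_d)$ of set families is called \emph{cross-intersecting} when any two sets taken from different families share an element. The notion grew out of the theorem of Erd\H{o}s--Ko--Rado \cite{EKR61}. Which tuples of nonempty families in $\binom{[n]}{k}$ are largest depends on how the $d$ sizes are combined into one number.

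For the sum, the case of two families was settled by Hilton--Milner \cite{HM67} in 1967, and extended to different uniformities by Frankl--Tokushige \cite{FT92}. Shi--Frankl--Qian \cite{SFQ22} treated any number of families. Huang--Peng \cite{HP25} and Zhang--Feng \cite{ZF24} did the same for different uniformities, and \cite{HP25} also allows weights. For recent work on the sum, see \cite{HP26,Zha26}.

For the product, Pyber \cite{Pyb86} proved in 1986 that two stars are optimal when $n\ge2k$, and Matsumoto--Tokushige \cite{MT89} treated different uniformities. Recent work on the product concerns nontrivial families \cite{Hua26,WZ26}.

In 2026, Xiang--Zhang \cite{XZ26} brought the two problems under one theorem by means of the following notion.

\begin{definition}
A \emph{size function} is a map $f\colon\RR_{>0}^d\to\RR$ that is strictly increasing in each variable. For a real number $c\ge0$, it has \emph{cross-degree at most $c$} if it is of class $C^2$, its first partial derivatives are positive, its second partial derivatives are nonnegative, and
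\[
x_j\,\partial_{x_ix_j}f\le c\,\partial_{x_i}f\qquad\text{whenever } i\ne j.
\]
\end{definition}

Fix uniformities $k_1,\dots,k_d$. A cross-intersecting tuple of nonempty families $\cF_j\subseteq\binom{[n]}{k_j}$ is \emph{maximum} for $f$ if no other such tuple has a larger value of $f(|\cF_1|,\dots,|\cF_d|)$. It is \emph{distinguished} if there are $p\in[d]$ and $S\subseteq[n]$ such that
\[
\cF_p=\Bigl\{B\in\tbinom{[n]}{k_p}: B\cap S\neq\emptyset\Bigr\},\qquad
\cF_j=\Bigl\{A\in\tbinom{[n]}{k_j}: S\subseteq A\Bigr\}\quad(j\ne p).
\]
When all uniformities equal $k$ and $|S|=s$, the sizes of $\cF_j$ and $\cF_p$ are
\[
a_s:=\binom{n-s}{k-s},\qquad b_s:=\binom nk-\binom{n-s}{k}=\sum_{i=1}^s\binom{n-i}{k-1}.
\]

For equal uniformities and cross-degree at most $c$, with $c=0$ or $c\ge1$, Xiang--Zhang \cite[Theorem~1.2]{XZ26} proved that all maximum tuples are distinguished once $n\ge(k-1)(c+2)+3$. They further showed that, apart from $|S|\in\{1,k\}$, only $|S|\le\lceil c\rceil$ can occur if $n\ge2(c+1)k$, and nothing else can occur if $n\ge(k-1)2^{c+1}+3$. Our main result replaces these conditions by optimal ones.

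\begin{theorem}\label{thm:main}
Let $d\ge2$, $k_1=\dots=k_d=k\ge2$, $n\ge2k+1$ and $c\ge0$. Put
\[
\tau:=\frac{\log\dfrac{n-k-1}{k-1}}{\log\Bigl(1+\dfrac{(k-1)(n-k)}{(n-1)(n-2)}\Bigr)},
\qquad
w_s:=\frac{(a_s-1)\,b_s^{\,c}}{b_k-b_s}\quad(1\le s\le k-1),
\]
and let $r$ be the largest index at which $w_s$ is maximal. For every size function of cross-degree at most $c$, we have:
\begin{enumerate}
\item\label{main:structure} If $c<\tau$, then every maximum tuple is distinguished. If $c=\tau$, then at least one is.
\item\label{main:level} Every distinguished maximum tuple has $|S|\le r$ or $|S|=k$.
\end{enumerate}
For $c\ge1$, both statements are best possible:
\begin{enumerate}[resume]
\item\label{main:sharp} If $c>\tau$, then for some size function of cross-degree at most $c$, no maximum tuple is distinguished.
\item\label{main:level-sharp} If $c<\tau$ and $w_s<w_r$ for all $s\ne r$, then for some size function of cross-degree at most $c$, every maximum tuple is distinguished with $|S|=r$.
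\end{enumerate}
\end{theorem}

For given $n$ and $k$, the condition on $w_s$ in \ref{main:level-sharp} excludes only finitely many values of $c$. The next statement makes $\tau$ and $r$ easier to read.

\begin{corollary}\label{cor:explicit}
In the setting of Theorem~\ref{thm:main}, let $\nu:=(n-2)/(k-1)$.
\begin{enumerate}
\item\label{cor:tau} We have $(\nu+1)\log(\nu-1)<\tau<(\nu+3)\log(\nu-1)$. In particular, all maximum tuples are distinguished if $n\ge(k-1)(c/2+2)+2$. As $c\to\infty$, the exact threshold for $n$ is $(1+o(1))(k-1)c/\log c$, uniformly in $k$.
\item\label{cor:r} If $m$ is a positive integer and $n\ge(k+1)\bigl(1+(1+1/m)^c\bigr)$, then every distinguished maximum tuple has $|S|\le m$ or $|S|=k$.
\end{enumerate}
\end{corollary}

Thus the two restrictions on $|S|$ in \cite{XZ26} hold for distinguished maximum tuples when $n\ge4(k+1)$ and $n\ge(2^c+1)(k+1)$, respectively.

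By Theorem~\ref{thm:main}\ref{main:sharp}, the range of $n$ must depend on $c$. For polynomials, however, this dependence disappears. Call $f$ \emph{geometrically quasiconvex} if
\[
f(x_1^ty_1^{1-t},\dots,x_d^ty_d^{1-t})\le\max\{f(x_1,\dots,x_d),f(y_1,\dots,y_d)\}
\]
for all positive $x_i,y_i$ and all $0\le t\le1$. Every polynomial with nonnegative coefficients has this property.

\begin{theorem}\label{thm:geometric}
Let $d\ge2$, $k_1,\dots,k_d\ge2$ and $n\ge\frac52\max_jk_j$. For every geometrically quasiconvex size function, all maximum tuples are distinguished.
\end{theorem}

Theorem~\ref{thm:main}\ref{main:structure} also extends to different uniformities. For $k,l\ge2$ and $n>k+l$, let
\[
\beta(n,l):=\frac{(l-1)(n-l)}{(n-1)(n-2)},\qquad
\tau(n,k,l):=\frac{\log\frac{n-l-1}{k-1}}{\log(1+\beta(n,l))}>0.
\]

\begin{theorem}\label{thm:mixed}
Let $d\ge2$, $k_1\ge\dots\ge k_d\ge2$ and $n>k_1+k_2$, and put $\tau:=\min_{i\ne j}\tau(n,k_i,k_j)$. Then statement \ref{main:structure} of Theorem~\ref{thm:main} holds. If $k_1=k_2$ and $c\ge1$, then statement \ref{main:sharp} holds as well.
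\end{theorem}

We make no claim of optimality for $0<c<1$, a range not considered in \cite{XZ26}, or for $k_1>k_2$. Section~\ref{sec:examples} illustrates the theorems, Section~\ref{sec:ideas} outlines the arguments, and Section~\ref{sec:proof} completes the proofs.

\subsection{Applications and examples}\label{sec:examples}

All our examples of maxima that are not distinguished come from the cross-intersecting pair
\begin{equation}\label{eq:exceptional}
\begin{aligned}
\cA&:=\Bigl\{A\in\tbinom{[n]}k: 1\in A,\ A\cap\{2,3\}\ne\emptyset\Bigr\},\\
\cB&:=\Bigl\{B\in\tbinom{[n]}k: 1\in B\text{ or }\{2,3\}\subseteq B\Bigr\},
\end{aligned}
\end{equation}
which was used for $(n,k)=(9,4)$ in \cite[Example~1.9]{XZ26}. Its sizes are $a_2+\binom{n-3}{k-2}$ and $b_1+\binom{n-3}{k-2}$.

\begin{example}\label{ex:one}
For $c=1$, the condition $c<\tau$ reads
\[
(n-2k)(n-1)(n-2)>(k-1)^2(n-k).
\]
For large $k$ the threshold is about $2.247k$, whereas \cite{XZ26} requires $n\ge3k$. The condition fails for $(n,k)=(11,5)$. In this case $f:=(x_1+126)x_2$ has the value $70756$ at the sizes $(140,266)$ of \eqref{eq:exceptional}, and its largest value at a distinguished pair is $70560$.
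\end{example}

Example~\ref{ex:one} shows that the range of Pyber's theorem does not extend to all functions of cross-degree at most $1$.

\begin{example}
Let $k=4$ and $c=2,5,10$. Then $c<\tau$ exactly when $n\ge10,13,18$, respectively, and $c>\tau$ for all smaller $n\ge9$. The corresponding ranges in \cite{XZ26} are $n\ge15,24,39$.
\end{example}

\begin{example}\label{ex:polynomial}
Let $f$ be a finite sum of terms $\gamma x_1^{\kappa_1}\cdots x_d^{\kappa_d}$ with $\gamma>0$ and real exponents $\kappa_i\ge0$, in which every variable occurs. Then $f$ is a convex function of $(\log x_1,\dots,\log x_d)$, so Theorem~\ref{thm:geometric} applies. This covers all size functions in \cite[Section~1.1]{XZ26}. It also covers $\sqrt{x_1}+\dots+\sqrt{x_d}$, which has no finite cross-degree. For $k=4$ the range is $n\ge10$, which is optimal by \cite[Example~1.9]{XZ26}.
\end{example}

\begin{example}\label{ex:239}
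Let $f:=x_1^{10}x_2^{19}$ and $n=\lfloor2.39k\rfloor$, and put $\lambda:=1/2.39$ and $\mu:=1-\lambda$. As $k\to\infty$,
\begin{align*}
f(a_2,b_2)/f(a_1,b_1)&\to\lambda^{10}(1+\mu)^{19}=0.997\ldots,\\
f(|\cA|,|\cB|)/f(a_1,b_1)&\to(\lambda+\lambda\mu)^{10}(1+\lambda\mu)^{19}=1.009\ldots.
\end{align*}
The ratios $a_{s+1}/a_s$ and $b_{s+1}/b_s$ decrease with $s$, and $f(b_s,a_s)\le f(a_s,b_s)$. So for large $k$ the best distinguished pair consists of two stars, and \eqref{eq:exceptional} beats it.
\end{example}

By Example~\ref{ex:239}, the best constant in Theorem~\ref{thm:geometric} lies between $2.39$ and $2.5$, already for monomials.

\subsection{Main ideas}\label{sec:ideas}

For the sufficient conditions we follow the scheme of Xiang--Zhang, which goes back to Ahlswede--Khachatrian \cite{AK97}. We pass to lexicographic initial segments, compare a tuple with two opposite local modifications, called mutations in \cite{XZ26}, and recover the families from their sizes. We read off the mutations from the description of maximal pairs of initial segments due to Frankl--Kupavskii \cite{FK18}, which Huang--Peng \cite{HP25} applied to several families.

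The comparison rests on the three-point inequality of \cite[Lemma~2.3]{XZ26}. When it is applied to mutations in \cite{XZ26}, it is first linearized. We keep its exponential form, and show that both of its sides are extremal at the pair \eqref{eq:exceptional}. This gives the number $\tau$. For the bound on $|S|$, we compare a distinguished tuple with the one having $|S|=k$, instead of only with its neighbors.

Two further ingredients are new. First, we construct size functions that come arbitrarily close to equality in the three-point inequality and stay small at all competing distinguished tuples. These prove optimality. Second, we show that for $n\ge5k/2$ the sizes of a tuple of initial segments are dominated by a weighted geometric mean of the sizes of its two mutations. This statement involves no size function, which is why the degree plays no role in Theorem~\ref{thm:geometric}.

Section~\ref{sec:size} contains the analytic lemmas, and Section~\ref{sec:segments} describes initial segments and their mutations. The comparisons are made in Sections~\ref{sec:maximum} and~\ref{sec:distinguished}, and the extremal size functions are built in Section~\ref{sec:constructions}.

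\subsection*{Notation}

We always assume that $d\ge2$, that all $k_j\ge2$, and that $n>k_i+k_j$ for $i\neq j$. Once a position $p$ is fixed, we write $f(\bx,y)$, where $y$ is the $p$-th variable and $\bx=(x_j)_{j\ne p}$. Vectors are compared coordinatewise, and $t_+:=\max\{t,0\}$. Logarithms are natural, and we use the standard bounds
\begin{equation}\label{eq:log}
\frac{2t}{2+t}\le\log(1+t)\le\frac{t(2+t)}{2(1+t)}<t\qquad(t>0).
\end{equation}

\section{Size functions}\label{sec:size}

This section gives one comparison lemma for each of the two classes of size functions, followed by a smoothing lemma for the constructions. The first lemma is a vector form of the first inequality in \cite[Lemma~2.3]{XZ26}.

\begin{lemma}\label{lem:three}
Let $f$ have cross-degree at most $c\ge0$. Let $\bx^-,\bx,\bx^+$ be positive vectors, let $0<y^-<y<y^+$, and let $0<\theta,\eta<1$ satisfy
\[
0\le\bx-\bx^-\le\theta(\bx^+-\bx^-),\qquad y-y^-=\eta(y^+-y^-).
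\]
If $(y/y^-)^c\le(1-\eta)/\theta$, then
\begin{equation}\label{eq:three}
f(\bx,y)\le\max\{f(\bx^+,y^-),f(\bx^-,y^+)\}.
\end{equation}
If $(y/y^-)^c<(1-\eta)/\theta$, then \eqref{eq:three} is strict.
\end{lemma}

\begin{proof}
Subtract a constant so that $f(\bx^-,y^-)=0$. The right-hand side $R$ of \eqref{eq:three} is then positive. Since its Hessian has nonnegative entries, $f$ is convex in every nonnegative direction. Together with monotonicity, this gives $f(\bx,y^-)\le\theta R$ and $f(\bx^-,y)\le\eta R$.

The cross-degree condition says that $y^{-c}\partial_{x_j}f$ is nonincreasing in $y$. Integrating along the segment from $\bx^-$ to $\bx$, we get
\[
f(\bx,y)-f(\bx^-,y)\le(y/y^-)^cf(\bx,y^-).
\]
Hence $f(\bx,y)\le\bigl(\eta+\theta(y/y^-)^c\bigr)R$.
\end{proof}

For $0<t^-<t<t^+$, define
\[
\Gamma(t^-,t,t^+):=\frac{\log(t/t^-)}{\log(t^+/t)}.
\]
If $t/t^-\le1+\alpha$ and $\xi:=(t-t^-)/(t^+-t)$, then
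\begin{equation}\label{eq:gamma}
\Gamma(t^-,t,t^+)\le\Bigl(1+\frac\alpha2\Bigr)\xi+\frac12\log(1+\alpha).
\end{equation}
Indeed, the right-hand side increases with $\alpha$, so we may assume $t/t^-=1+\alpha$. Then $t^+/t=1+\frac{\alpha}{(1+\alpha)\xi}$. The lower bound in \eqref{eq:log} gives $\Gamma\le\log(1+\alpha)\bigl(\frac{1+\alpha}{\alpha}\xi+\frac12\bigr)$, and the upper bound then gives \eqref{eq:gamma}.

\begin{lemma}\label{lem:geometric}
Let $f$ be a geometrically quasiconvex size function. Let $\bx^-\le\bx\le\bx^+$ be positive vectors and let $0<y^-<y<y^+$. Suppose that for each $j\neq p$, either $x_j^-=x_j$, or $x_j^-<x_j<x_j^+$ and
\[
\Gamma(x_j^-,x_j,x_j^+)\,\Gamma(y^-,y,y^+)<1.
\]
Then \eqref{eq:three} holds strictly.
\end{lemma}

\begin{proof}
Choose $g>\Gamma(y^-,y,y^+)$ such that $\Gamma(x_j^-,x_j,x_j^+)\le1/g$ whenever $x_j^-<x_j$, and put $t:=1/(1+g)$. Then $x_j\le(x_j^+)^t(x_j^-)^{1-t}$ for all $j\ne p$, and $y<(y^-)^t(y^+)^{1-t}$. Now apply strict monotonicity and then geometric quasiconvexity.
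\end{proof}

The size functions of Section~\ref{sec:constructions} are easiest to write down with corners. The next lemma removes them.

\begin{lemma}\label{lem:smooth}
Let $\Phi(x,y)=\sum_i\varphi_i(x)\psi_i(y)$ be a finite sum, where all $\varphi_i,\psi_i$ are nonnegative, nondecreasing and convex on $\RR_{>0}$. Suppose that, almost everywhere,
\begin{equation}\label{eq:admissible}
y\,\partial_{xy}\Phi\le c\,\partial_x\Phi,\qquad x\,\partial_{xy}\Phi\le c\,\partial_y\Phi.
\end{equation}
Then $(x_1,\dots,x_d)\mapsto\Phi(x_1,x_2)$ is a pointwise limit of size functions of cross-degree at most $c$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, let $\omega$ be a smooth probability density supported in $[1-\varepsilon,1+\varepsilon]$, and put
\[
\Phi_\varepsilon(x,y):=\iint\Phi(sx,ty)\,\omega(s)\omega(t)\,ds\,dt.
\]
This replaces each $\varphi_i$ and $\psi_i$ by a smooth function that is still nonnegative, nondecreasing and convex. So all first and second partial derivatives of $\Phi_\varepsilon$ are nonnegative. Convex functions are locally Lipschitz, so the operators $x\partial_x$, $y\partial_y$ and $xy\partial_{xy}$ commute with this averaging. Multiplying the inequalities \eqref{eq:admissible} by $x$ and $y$, respectively, we see that $\Phi_\varepsilon$ inherits them. Therefore $\Phi_\varepsilon(x_1,x_2)+\varepsilon(x_1+\dots+x_d)$ has cross-degree at most $c$. It tends to $\Phi(x_1,x_2)$ as $\varepsilon\to0$.
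\end{proof}

\section{Initial segments and their mutations}\label{sec:segments}

In this section we describe the maximum tuples that consist of initial segments, and we compute the sizes of their mutations. Only the monotonicity of the size function is used.

For distinct $F,G\subseteq[n]$, write $F\prec G$ if the least element of $F\triangle G$ lies in $F$. This is a total order on $2^{[n]}$, and it restricts to the lexicographic order on each $\binom{[n]}k$. We need Hilton's form of the Kruskal--Katona theorem, see \cite{FK18} or \cite[Theorem~2.1]{HP25}.

\begin{lemma}[Hilton]\label{lem:hilton}
If $\cF\subseteq\binom{[n]}k$ and $\cF'\subseteq\binom{[n]}l$ are cross-intersecting, then so are the initial segments of $\binom{[n]}k$ and $\binom{[n]}l$ of lengths $|\cF|$ and $|\cF'|$.
\end{lemma}

Given $z\in[n]$, let $Z:=[z-1]$. For $X\subseteq Z$, define three initial segments of $2^{[n]}$ by
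\begin{align*}
\cC_X^-&:=\{F: F\cap Z\prec X\},\\
\cC_X&:=\cC_X^-\cup\{F: F\cap Z=X,\ z\in F\},\\
\cC_X^+&:=\cC_X^-\cup\{F: F\cap Z=X\}.
\end{align*}
For $\cC,\cD\subseteq2^{[n]}$, let $T_p(\cC,\cD)$ be the tuple with $\cD\cap\binom{[n]}{k_p}$ in position $p$ and $\cC\cap\binom{[n]}{k_j}$ in each position $j\ne p$. The following proposition adapts the description of maximal pairs in \cite{FK18}.

\begin{proposition}\label{prop:structure}
Let $(\cL_1,\dots,\cL_d)$ be a maximum tuple of initial segments that is not distinguished. Then it equals $T_p(\cC_I,\cC_J)$ for some $p\in[d]$, $z\in[n]$ and partition $Z=I\sqcup J$ with
\[
1\in I,\qquad |I|<\max_{j\ne p}k_j,\qquad 1\le|J|<k_p.
\]
Moreover, its \emph{mutations} $T_p(\cC_I^+,\cC_J^-)$ and $T_p(\cC_I^-,\cC_J^+)$ are cross-intersecting.
\end{proposition}

\begin{proof}
Let $G$ be the last member of $\bigcup_j\cL_j$, say $G\in\cL_p$, and let $F$ be the last member of $\bigcup_{j\ne p}\cL_j$. Since $F$ meets $G$, there is a least $z\in[n]\setminus(F\triangle G)$. The sets $I:=F\cap Z$ and $J:=G\cap Z$ partition $Z$, and $|I|<|F|$ and $|J|<|G|$.

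Suppose that $z\notin F\cup G$. As $n>|F|+|G|$, there is an $|F|$-set $F'$ with $I\cup\{z\}\subseteq F'\subseteq[n]\setminus G$. Then $F'\prec F$, so $F'$ lies in the same family as $F$ but misses $G$, which is impossible. Hence $z\in F\cap G$. It follows that $F\in\cC_I$ and $G\in\cC_J$, so $\cL_j\subseteq\cC_I$ for $j\ne p$ and $\cL_p\subseteq\cC_J$.

Let $A\in\cC_I^+$ and $B\in\cC_J^+$ be disjoint. A set precedes its proper subsets, and complementation in $Z$ reverses $\prec$. Therefore
\[
J\succeq B\cap Z\succeq Z\setminus A\succeq Z\setminus I=J,
\]
which forces $A\cap Z=I$ and $B\cap Z=J$. Consequently the pairs $(\cC_I,\cC_J)$, $(\cC_I^+,\cC_J^-)$ and $(\cC_I^-,\cC_J^+)$ are cross-intersecting.

If $z=1$, then all members of $\cC_I$ contain $1$. If $z>1$, then $F\preceq G$ gives $1\in I$, so all members of $\cC_I^+$ contain $1$. Thus $T_p(\cC_I,\cC_J)$ is cross-intersecting, and for $z>1$ so are its mutations. By monotonicity of the size function, $T_p(\cC_I,\cC_J)$ equals the given tuple. If $J$ were empty, it would be distinguished with $S=[z]$. Hence $J\ne\emptyset$ and $z>1$.
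\end{proof}

In the situation of Proposition~\ref{prop:structure}, denote the sizes of the tuple and of its two mutations by $(\bx,y)$, $(\bx^+,y^-)$ and $(\bx^-,y^+)$. Put
\[
M:=n-|Z|,\qquad u_j:=k_j-|I|\quad(j\neq p),\qquad v:=k_p-|J|\ge1.
\]
Note that $M-u_j-v=n-k_j-k_p>0$.

\begin{lemma}\label{lem:sizes}
All families in the two mutations are nonempty, and the sizes satisfy the following.
\begin{enumerate}
\item\label{sizes:x} If $u_j\le0$, then $x_j^-=x_j$. If $u_j\ge1$, then
\[
x_j-x_j^-=\binom{M-1}{u_j-1},\qquad x_j^+-x_j^-=\binom M{u_j},\qquad x_j^-\ge\binom M{u_j-1}.
\]
\item\label{sizes:y} We have $y-y^-=\binom{M-1}{v-1}$ and $y^+-y^-=\binom Mv$. Moreover $y/y^-\le1+\beta(n,k_p)$, with equality only if $|J|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences count sets with a prescribed intersection with $[z]$ or with $Z$. For $t\in J$, all sets $F$ with $F\cap Z=I\cup\{t\}$ lie in $\cC_I^-$, which gives the lower bound on $x_j^-$. Since $1\in Z\setminus J$, all sets containing $1$ lie in $\cC_J^-$, so $y^-\ge\binom{n-1}{k_p-1}$. This also proves nonemptiness.

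Finally, $v-1\le k_p-2$ and $1\le M-v\le n-k_p-1$. Hence
\[
\binom{M-1}{v-1}\le\binom{n-3}{k_p-2}=\beta(n,k_p)\binom{n-1}{k_p-1},
\]
and the inequality is strict if $v-1<k_p-2$.
\end{proof}

\section{Maximum tuples of initial segments}\label{sec:maximum}

We now compare a tuple with its mutations, first for bounded cross-degree and then for geometrically quasiconvex functions. In both proofs we start from a maximum tuple of initial segments that is not distinguished, and use the notation of Section~\ref{sec:segments}.

\subsection{Bounded cross-degree}

\begin{proposition}\label{prop:cross}
Let $f$ have cross-degree at most $c\le\tau:=\min_{i\ne j}\tau(n,k_i,k_j)$. If a maximum tuple of initial segments is not distinguished, then $c=\tau$, and one of its mutations is a distinguished maximum tuple.
\end{proposition}

\begin{proof}
Let $K:=\max_{j\ne p}k_j$, $\theta:=(K-|I|)/M$ and $\eta:=v/M$. By Lemma~\ref{lem:sizes}, we have $\bx-\bx^-\le\theta(\bx^+-\bx^-)$ and $y-y^-=\eta(y^+-y^-)$. Since $n-k_p>K$,
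\[
\frac{1-\eta}{\theta}=\frac{n-k_p-|I|}{K-|I|}\ge\frac{n-k_p-1}{K-1}
\ge\bigl(1+\beta(n,k_p)\bigr)^{\tau}\ge\Bigl(\frac y{y^-}\Bigr)^{\tau}\ge\Bigl(\frac y{y^-}\Bigr)^c.
\]
If any of these inequalities were strict, Lemma~\ref{lem:three} would give a mutation with a larger value of $f$. So all are equalities, which means that $|I|=|J|=1$ and $c=\tau$. Then $I=\{1\}$ and $J=\{2\}$, and the mutations are distinguished with $S=[1]$ and $S=[2]$. By \eqref{eq:three}, one of them is maximum.
\end{proof}

\subsection{Geometrically quasiconvex functions}

\begin{proposition}\label{prop:geometric}
Let $f$ be a geometrically quasiconvex size function, and let $n\ge\frac52\max_jk_j$. Then every maximum tuple of initial segments is distinguished.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:geometric}, which then contradicts maximality. Fix $j\ne p$ with $u:=u_j\ge1$, and let $e:=n-k_j-k_p=M-u-v$. Since $2e\ge\max_ik_i$, we have
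\begin{equation}\label{eq:box}
1\le u,v\le2e-1.
\end{equation}

By Lemma~\ref{lem:sizes}\ref{sizes:x}, the estimate \eqref{eq:gamma} applies to $(x_j^-,x_j,x_j^+)$ with
\[
\xi=\frac u{e+v},\qquad\alpha=\frac{M-u+1}{M}\le1.
\]
These numbers satisfy $\alpha\xi=1-\alpha+\frac1{e+v}$, so $\alpha\xi\le\frac14\xi+\frac34\bigl(1-\alpha+\frac1{e+v}\bigr)$. Also $\log(1+\alpha)-\frac34\alpha\le\log\frac43-\frac14<\frac1{20}$. Substituting both bounds in \eqref{eq:gamma} gives
\[
\Gamma(x_j^-,x_j,x_j^+)\le P:=\frac25+\frac{3(3u+1)}{8(e+v)}.
\]

The integer $t:=n-2k_p$ satisfies $(t+1)^2\ge5t-1\ge n-1$. As $4(k_p-1)(n-k_p)=(n-1)^2-(t+1)^2$, it follows that $\beta(n,k_p)\le\frac14$. By Lemma~\ref{lem:sizes}\ref{sizes:y}, the estimate \eqref{eq:gamma} applies to $(y^-,y,y^+)$ with $\alpha=\frac14$ and $\xi=v/(e+u)$. Since $\frac12\log\frac54<\frac9{80}$,
\[
\Gamma(y^-,y,y^+)\le\frac98Q,\qquad\text{where } Q:=\frac1{10}+\frac v{e+u}.
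\]

It remains to show that $PQ<\frac89$. For fixed $e$, the polynomial $(e+u)(e+v)(PQ-\frac89)$ is convex in $u$ and in $v$ separately. So it suffices to check the corners of the square \eqref{eq:box}. Using $e\ge1$, we find:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
(u,v)&P&Q&\text{upper bound for }PQ\\\hline
(1,1)&\le\frac{23}{20}&\le\frac35&0.69\\
(1,2e-1)&\frac{12e+11}{10(3e-1)}&\frac{21e-9}{10(e+1)}&\frac{12\cdot7}{100}=0.84\\
(2e-1,1)&\frac{53e-7}{20(e+1)}&\frac{3e+9}{10(3e-1)}&\frac{23\cdot6}{200}=0.69\\
(2e-1,2e-1)&\frac{23}{20}&\le\frac{23}{30}&\frac{529}{600}
\end{array}
\]
In the two middle rows, each numerator is compared with the denominator of the other fraction. All four bounds are smaller than $\frac89$.
\end{proof}

\section{Distinguished tuples}\label{sec:distinguished}

This section decides which values of $|S|$ can be optimal, and recalls why a distinguished tuple can be recognized from its sizes.

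\subsection{The size of the set $S$}

Here all uniformities equal $k$, and $w_s$ and $r$ are as in Theorem~\ref{thm:main}. Note that $a_s$ is strictly decreasing with $a_k=1$, and that $b_s$ is strictly increasing.

\begin{proposition}\label{prop:level}
If $f$ has cross-degree at most $c$, then no distinguished tuple with $r<|S|<k$ is maximum.
\end{proposition}

\begin{proof}
Let $s:=|S|$. Take $\bx^-,\bx,\bx^+$ to be the constant vectors with entries $a_k,a_s,a_r$, and let $(y^-,y,y^+):=(b_r,b_s,b_k)$. In Lemma~\ref{lem:three} we may take
\[
\theta=\frac{a_s-1}{a_r-1},\qquad1-\eta=\frac{b_k-b_s}{b_k-b_r}.
\]
The inequality $(b_s/b_r)^c<(1-\eta)/\theta$ is the same as $w_s<w_r$, which holds by the choice of $r$. So a distinguished tuple with $|S|=r$ or $|S|=k$ has a larger value.
\end{proof}

The following estimate turns this into an explicit bound.

\begin{lemma}\label{lem:r}
If $n\ge2k+2$ and $r\ge2$, then $\bigl(\frac r{r-1}\bigr)^c>\frac{n-k-1}{k+1}$.
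\end{lemma}

\begin{proof}
Let $i:=k-r$, so that $1\le i\le k-2$, and let $V(t):=\binom{n-k+t}{k}$. The function $1/V$ is log-convex for $t\ge0$, hence convex. Therefore $(V(t)-V(0))/(tV(t))$ is nonincreasing for $t>0$, and
\[
\frac{b_k-b_r}{b_k-b_{r-1}}=\frac{V(i)-V(0)}{V(i+1)-V(0)}\ge\frac{iV(i)}{(i+1)V(i+1)}=\frac{i}{i+1}\cdot\frac{n-2k+i+1}{n-r+1}.
\]
Moreover $\frac{a_{r-1}-1}{a_r-1}>\frac{a_{r-1}}{a_r}=\frac{n-r+1}{i+1}$. Since the summands of $b_r$ decrease, we also have $\frac{b_r}{b_{r-1}}\le\frac r{r-1}$. Now $w_r\ge w_{r-1}$ gives
\[
\Bigl(\frac r{r-1}\Bigr)^c>\frac{i(n-2k+i+1)}{(i+1)^2}\ge\frac{n-2k+i+1}{i+3}\ge\frac{n-k-1}{k+1}.\qedhere
\]
\end{proof}

\subsection{Recovering a tuple from its sizes}

We return to arbitrary uniformities. The proposition below is known, see \cite[Proposition~2.3]{SFQ22}. For completeness we include the argument of \cite[Proposition~6.3]{XZ26}, which uses the following theorem.

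\begin{theorem}[Lov\'asz \cite{Lov79}, see also \cite{Kee08}]\label{thm:lovasz}
Let $\cF$ be a family of $m$-sets with $|\cF|=\binom tm$, where $t\ge m\ge2$ and $t$ is real. Then at least $\binom t{m-1}$ sets of size $m-1$ are contained in members of $\cF$. If equality holds, then $t$ is an integer and $\cF=\binom Wm$ for a $t$-set $W$.
\end{theorem}

\begin{proposition}\label{prop:recover}
A cross-intersecting tuple with the same sizes as a distinguished tuple is distinguished.
\end{proposition}

\begin{proof}
Let $|\cF_p|=\binom n{k_p}-\binom{n-s}{k_p}$ and $|\cF_j|=\binom{n-s}{k_j-s}$ for $j\ne p$. Fix $j\ne p$. The complements of the members of $\cF_j$ are $\binom{n-s}{n-k_j}$ sets of size $n-k_j>k_p$. Their $k_p$-subsets do not belong to $\cF_p$, so there are at most $\binom{n-s}{k_p}$ such subsets.

Apply Theorem~\ref{thm:lovasz} repeatedly, down to size $k_p$. A strict inequality in the first step would give more than $\binom{n-s}{k_p}$ subsets. Hence equality holds there, and $\cF_j$ consists of all $k_j$-sets containing some $s$-set $S$. Every member of $\cF_p$ must meet $S$, and by counting, $\cF_p$ consists of all $k_p$-sets that do. Finally, $[n]\setminus S$ is the union of the $k_p$-sets outside $\cF_p$, so $S$ does not depend on $j$.
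\end{proof}

\section{Extremal size functions}\label{sec:constructions}

In this section we construct the size functions that prove optimality. Assume that $c\ge1$ and $k:=k_1=k_2\ge k_j$ for all $j$. The first two sizes of a distinguished tuple with $|S|=s$ are then $(a_s,b_s)$, $(b_s,a_s)$ or $(a_s,a_s)$. Put
\[
\lambda:=\frac{k-1}{n-1}<\frac12,\qquad\mu:=1-\lambda,\qquad\nu:=\frac{n-2}{k-1}>2.
\]
We have $a_1=b_1$, $a_{s+1}/a_s\le\lambda$ and $\binom{n-s-1}{k-1}/\binom{n-s}{k-1}\le\mu$. Hence
\begin{equation}\label{eq:geometric-bounds}
a_s\le\lambda^{s-1}a_1,\qquad b_s\le(1+\mu+\dots+\mu^{s-1})a_1,
\end{equation}
with equality for $s\le2$. Since $sa_s\le a_1$ and $b_s-1\le s(a_1-1)$, we also have
\begin{equation}\label{eq:product}
a_s(b_s-1)\le a_1(a_1-1),\qquad a_sb_s\le a_1^2.
\end{equation}

\subsection{Beyond the threshold}

\begin{proposition}\label{prop:sharp}
If $c>\tau:=\tau(n,k,k)$, then there is a size function of cross-degree at most $c$ for which no distinguished tuple is maximum.
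\end{proposition}

\begin{proof}
Replacing $c$ by $\min\{c,\tau+1\}$, we may assume $c\le\tau+1$. Let $\rho:=1+\beta(n,k)=1+\mu/\nu$. Then $\rho^\tau=\nu-1$, so
\begin{equation}\label{eq:rho}
\rho^c>\nu-1,\qquad\lambda\rho^{c-1}\le\lambda(\nu-1)<1.
\end{equation}
Put $\kappa:=\min\{c,1/\lambda\}\ge1$ and $\delta:=1-\kappa\lambda$. We claim that
\begin{equation}\label{eq:delta}
0\le\delta\le\lambda/\mu.
\end{equation}
This is clear if $\kappa=1/\lambda$. Otherwise \eqref{eq:log} gives $\kappa=c>\tau>\frac\nu\mu\log(\nu-1)\ge\frac{2(\nu-2)}{\mu}$. Hence
\[
\kappa\lambda\mu>\frac{2(n-2k)}{n-1}\ge\frac{n-2k+1}{n-1}=\mu-\lambda,
\]
which proves \eqref{eq:delta}.

Let $g(y)=h(y):=y$ for $y\le1$. For $y\ge1$, let $g(y):=1+\kappa(y-1)$. Let $h(y):=y^c$ for $1\le y\le\rho$, and continue $h$ along its tangent line for $y\ge\rho$. Define
\[
\Phi(x,y):=x\,g(y)+(x-\lambda)_+\bigl(h(y)-g(y)\bigr)+\delta y.
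\]

We first check the hypotheses of Lemma~\ref{lem:smooth}. Since $1\le\kappa\le c$, the functions $g$ and $h-g$ are nonnegative, nondecreasing and convex, and $yg'\le cg$ and $yh'\le ch$. As $\partial_x\Phi$ equals $g$ or $h$, the first inequality in \eqref{eq:admissible} follows. For the second, if $x<\lambda$ or $y<1$, then $x\,\partial_{xy}\Phi=xg'\le\partial_y\Phi$. If $x>\lambda$ and $y>1$, then $\partial_y\Phi=(x-\lambda)h'+1$, and $\lambda h'\le c$ by \eqref{eq:rho}. Thus $x\,\partial_{xy}\Phi=xh'\le(x-\lambda)h'+c\le c\,\partial_y\Phi$.

Next we evaluate $\Phi$ at the first two sizes of a tuple, divided by $a_1$. The pair \eqref{eq:exceptional}, followed by the families $\{[k_j]\}$ for $j\ge3$, is a cross-intersecting tuple. By \eqref{eq:rho}, its value is
\[
\Phi\Bigl(\lambda+\frac\mu\nu,\rho\Bigr)=\lambda+\delta+\frac\mu\nu(\rho^c+1)>1+\delta.
\]
We show that every distinguished tuple has value at most $1+\delta$. If its second size is $a_s$, then $\Phi=xy+\delta y$ at the point in question, and the claim follows from \eqref{eq:product}. This includes $s=1$. For the sizes $(a_s,b_s)$ with $m:=s-1\ge1$, monotonicity and \eqref{eq:geometric-bounds} bound the value by
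\[
\Phi\Bigl(\lambda^m,1+\frac\mu\lambda(1-\mu^m)\Bigr)=\delta+\lambda^m+\frac\mu\lambda(1-\mu^m)\bigl(\delta+(1-\delta)\lambda^{m-1}\bigr).
\]
For $m=1$ this equals $1+\delta$. For $m\ge2$, we use \eqref{eq:delta} and $\mu-\lambda=\mu^2-\lambda^2$ to bound the last term by
\[
(1-\mu^m)\bigl(1+(\mu-\lambda)\lambda^{m-2}\bigr)\le1-\mu^m+(\mu^2-\lambda^2)\lambda^{m-2}\le1-\lambda^m,
\]
as required.

The hypotheses of Lemma~\ref{lem:smooth} are unaffected by scaling the variables, so the lemma applies to $\Phi(x/a_1,y/a_1)$. A sufficiently close approximation preserves the finitely many strict inequalities between the value of our tuple and the values of the distinguished tuples.
\end{proof}

\subsection{Attaining the bound on $|S|$}

\begin{proposition}\label{prop:level-sharp}
Let all uniformities equal $k$, and suppose that $w_s<w_r$ for all $s\ne r$. Then there is a size function of cross-degree at most $c$ for which no distinguished tuple with $|S|\ne r$ is maximum.
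\end{proposition}

\begin{proof}
Since $b_k-b_r\le(k-1)b_r$ and $a_r-1\ge n-k>k$, we have $b_r^{c-1}<w_r$. So we can choose $\gamma>1/w_r$ with $\gamma b_r^{c-1}\le1$ and $\gamma w_s<1$ for all $s\ne r$. Let $h(y):=y^c$ for $y\le b_r$, continue $h$ along its tangent line for $y\ge b_r$, and put
\[
\Phi(x,y):=\gamma(x-1)_+h(y)+y.
\]
We have $yh'\le ch$ and $\gamma h'\le c$, and these give the two inequalities in \eqref{eq:admissible}.

Since $h(y)\le y^c$, for $s\le k-1$ we have
\[
\Phi(a_s,b_s)\le b_k+(b_k-b_s)(\gamma w_s-1),
\]
with equality for $s=r$. Also $\Phi(a_k,b_k)=b_k$. Hence $\Phi(a_r,b_r)>b_k\ge\Phi(a_s,b_s)$ for all $s\ne r$. For $s\ge2$, \eqref{eq:product} gives
\[
\Phi(a_s,a_s)\le\Phi(b_s,a_s)=\gamma(b_s-1)a_s^c+a_s<\Phi(a_1,b_1)\le\Phi(a_r,b_r).
\]
A sufficiently close approximation from Lemma~\ref{lem:smooth} is the required size function.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

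It remains to pass from initial segments to arbitrary families and to collect the results.

\begin{proof}[Proof of Theorems~\ref{thm:geometric} and~\ref{thm:mixed}]
Take a maximum tuple and replace each family by the initial segment of the same size. By Lemma~\ref{lem:hilton}, the new tuple is also maximum. In the setting of Theorem~\ref{thm:geometric} it is distinguished by Proposition~\ref{prop:geometric}. In the setting of Theorem~\ref{thm:mixed} with $c<\tau$, it is distinguished by Proposition~\ref{prop:cross}. In both cases Proposition~\ref{prop:recover} shows that the original tuple is distinguished. If $c=\tau$, then Proposition~\ref{prop:cross} still provides a distinguished maximum tuple.

For $2\le k,l<n/2$, the number $\tau(n,k,l)$ decreases in both $k$ and $l$. So if $k_1=k_2$, then $\tau=\tau(n,k_1,k_1)$, and the last assertion of Theorem~\ref{thm:mixed} is Proposition~\ref{prop:sharp}.
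\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements \ref{main:structure} and \ref{main:sharp} are the case of equal uniformities in Theorem~\ref{thm:mixed}. Statement \ref{main:level} is Proposition~\ref{prop:level}. Statement \ref{main:level-sharp} follows from \ref{main:structure} and Proposition~\ref{prop:level-sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
\ref{cor:tau} In the notation of Section~\ref{sec:constructions}, we have $\tau=\log(\nu-1)/\log(1+\mu/\nu)$. From $\frac1{\nu+1}\le\lambda\le\frac1\nu$ and $\nu>2$ we get $\nu+1\le\nu/\mu\le\nu+2$. By \eqref{eq:log},
\[
\frac\nu\mu<\frac1{\log(1+\mu/\nu)}\le\frac\nu\mu+\frac12,
\]
which gives the bounds on $\tau$. Again by \eqref{eq:log}, they imply $\tau>2(\nu-2)$, so $c<\tau$ whenever $\nu\ge c/2+2$. They also show that $\tau\sim\nu\log\nu$ as $\nu\to\infty$, uniformly in $k$. Together with Theorem~\ref{thm:main}\ref{main:structure} and \ref{main:sharp}, this gives the asymptotic threshold.

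\ref{cor:r} The hypothesis implies $n\ge2k+2$. If $r>m$, then Lemma~\ref{lem:r} gives $(1+1/m)^c>\frac{n-k-1}{k+1}$, contrary to the hypothesis. So $r\le m$, and Theorem~\ref{thm:main}\ref{main:level} applies.
\end{proof}

\end{document}
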